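\documentclass{amsart}

\title{Visibility of genus one curves in Prym varieties\\ of Calogero--Moser spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
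\DeclareMathOperator{\vis}{vis}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We study the least dimension of an abelian variety containing a given curve of genus one, which is known as its visibility dimension. We show that a genus one curve of odd index $n$ over a field of characteristic $0$ has visibility dimension at most $(n+1)/2$. This extends a theorem of Mazur from $n=3$ to all odd $n$, and roughly halves the known bounds. In particular every element of order $5$ in the Tate--Shafarevich group of an elliptic curve is visible in an abelian threefold. The abelian varieties which we use are Prym varieties of spectral curves of the elliptic Calogero--Moser system, and we give equations for these curves.

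A local argument shows that the bound is attained when $n$ is prime. As a consequence we determine, for every number field and every squarefree $n$, the largest visibility dimension of a genus one curve of index $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $0$, and let $C/K$ be a smooth projective curve of genus one with Jacobian $E$. The curve $C$ is a torsor under $E$, so it determines a class $\xi \in H^1(K,E)$. The \emph{index} of $C$ (or of $\xi$) is the least positive degree of a $K$-rational divisor on $C$. It is a multiple of the order of $\xi$ and has the same prime factors \cite{LT}. If $K$ is a number field and $\xi$ lies in the Tate--Shafarevich group $\Sha(E/K)$, then the index is equal to the order by a theorem of Cassels \cite{Cas}.

\begin{defn}
Let $\iota \colon E \to A$ be an injective homomorphism of abelian varieties over $K$. The class $\xi$ is \emph{visible} in $A$ if $\iota_*\xi = 0$ in $H^1(K,A)$. The \emph{visibility dimension} $\vis(\xi)$ is the least dimension of an abelian variety in which $\xi$ is visible.
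\end{defn}

Equivalently, $\vis(\xi)$ is the least dimension of an abelian variety over $K$ which contains a copy of $C$. The classes visible in $A$ form the image of the connecting map $(A/E)(K) \to H^1(K,E)$, so a visible class is accounted for by a rational point on a second abelian variety. This point of view is due to Mazur \cite{Maz} and Cremona--Mazur \cite{CM}.

The problem of deciding how large the visibility dimension can be goes back to Mazur \cite{Maz} and Agashe--Stein \cite{AS}. If $\xi$ has index $n$ then restriction of scalars gives $\vis(\xi) \leq n$ (see \cite{AS}). Using twists of the Hesse pencil, Mazur \cite{Maz} proved that every element of order $3$ in $\Sha(E/K)$ is visible in an abelian surface. Bruin and Dahmen \cite{BD} showed that the surface may be taken to be a Jacobian. In the other direction Fisher \cite{F1} found elements of orders $6$ and $7$ which are not visible in any abelian surface, and he showed in \cite{F2} that many examples of order $7$ are visible in dimension $2$ or $3$. For recent work on $2$-torsion see \cite{F3}. To our knowledge no general bound better than $n-1$ has appeared (see the discussion in \cite{F1}). For example, it does not seem to have been known whether elements of order $5$ are always visible in an abelian threefold.

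Our main result extends Mazur's theorem to every odd $n$.

\begin{theorem} \label{thm:main}
Let $K$ be a field of characteristic $0$ and let $n$ be an odd positive integer. If a genus one curve $C/K$ has a $K$-rational divisor of degree $n$, then its visibility dimension is at most $(n+1)/2$.
\end{theorem}

Treating the primary components of a class separately, we obtain the following.

\begin{coro} \label{coro:sha}
Let $E$ be an elliptic curve over a number field $K$, and let $\xi \in \Sha(E/K)$ have odd order $q_1 \cdots q_r$, where the $q_i$ are powers of distinct primes. Then
\[
\vis(\xi) \leq 1 + \sum_{i=1}^r \frac{q_i-1}{2}.
\]
In particular elements of order $5$ are visible in dimension at most $3$, and elements of order $7$ are visible in dimension at most $4$.
\end{coro}

When $n$ is prime Theorem~\ref{thm:main} is best possible, as one sees by a short calculation with the action of inertia at a place of multiplicative reduction. This leads to a complete answer for curves of squarefree index.

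\begin{theorem} \label{thm:exact}
Let $K$ be a number field and let $n$ be a squarefree positive integer. The largest visibility dimension of a genus one curve over $K$ of index $n$ is exactly
\[
1 + \sum_{p \mid n} \left\lfloor \frac{p}{2} \right\rfloor .
\]
\end{theorem}

The curves which we construct to attain this value are not everywhere locally soluble. We do not determine the maximum over elements of $\Sha$, nor the maximum when $n$ is not squarefree.

As in Mazur's theorem, all the abelian varieties we need belong to one family, which depends only on $E$ and $n$. Let $E$ have Weierstrass equation $y^2 = x^3+ax+b$, and let $k$ be a new variable. Define $f_j \in K[x,y,k]/(y^2-x^3-ax-b)$ by
\begin{equation} \label{eqn:fj}
f_0 = 1, \qquad f_{j+1} = k f_j + \partial f_j, \qquad \text{where} \quad \partial = 2y \frac{\partial}{\partial x} + (3x^2+a)\frac{\partial}{\partial y} - x\frac{\partial}{\partial k}.
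\end{equation}
We deduce Theorem~\ref{thm:main} from the following more precise statement.

\begin{theorem} \label{thm:explicit}
Let $n = 2m+1 \geq 3$, and suppose that $C$ has a $K$-rational divisor of degree $n$. Then there exist $t_1, \ldots, t_m \in K$ such that the curve
\begin{equation} \label{eqn:curve}
y^2 = x^3+ax+b, \qquad f_n + t_1 f_{n-2} + \cdots + t_m f_1 = 0
\end{equation}
is geometrically integral, and such that its smooth projective model $X$, with the involution $\sigma(x,y,k) = (x,-y,-k)$, has the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The Prym variety $A = (1-\sigma^*)\Jac(X)$ has dimension at most $m+1$.
\item Pullback along $X \to E$ gives an injective homomorphism $\iota \colon E \to A$.
\item The class of $C$ is visible in $A$.
\end{enumerate}
\end{theorem}

\begin{example}
We have $f_1 = k$, $f_3 = k^3 - 3xk - 2y$, and
\[
f_5 = k^5 - 10xk^3 - 20yk^2 - (15x^2+10a)k - 4xy .
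\]
Every element of $\Sha(E/K)[5]$ is therefore visible in the Prym variety of one of the degree $5$ covers of $E$ given by $f_5 + t_1f_3 + t_2k = 0$, with $t_1,t_2 \in K$.
\end{example}

The curves \eqref{eqn:curve} are well known in the theory of integrable systems. They are spectral curves of the Lax matrix found by Krichever \cite{Kri} for the elliptic Calogero--Moser system. Their description as curves on a ruled surface is due to Treibich and Verdier \cite{TV}, and for the polynomials $f_j$ see also D'Hoker--Phong \cite{DP}. Krichever and Zabrodin \cite{KZ} studied the involution which is present when all the particles are at rest. Our observation is that the particles may be placed at the points of a rational divisor on $C$. The spectral curve is then defined over $K$, and its Prym variety contains $C$. We prove algebraically all the facts about these curves that we use.

In Section~\ref{sec:prelim} we recall two reductions for the visibility dimension, and describe the ruled surface which contains our curves. We bound the dimension of the Prym variety in Lemma~\ref{lemma:prym}.

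In Section~\ref{sec:spectral} we attach a spectral curve to each reduced divisor on $C$. By specialising to cosets of cyclic subgroups we show that for a general divisor the spectral curve is integral, and that $E$ embeds in its Jacobian (see Proposition~\ref{prop:general}).

In Section~\ref{sec:visible} we prove Theorems~\ref{thm:explicit} and~\ref{thm:main} and Corollary~\ref{coro:sha}. Finally in Section~\ref{sec:lower} we give the lower bound needed for Theorem~\ref{thm:exact}.

\section{Visibility and the Universal Vector Extension} \label{sec:prelim}

Throughout, $C/K$ is a genus one curve and $E = \Pic^0(C)$ has identity $O$. Let $\cP$ be a Poincar\'e bundle on $C \times E$, defined over $\bar K$. We identify $E$ with $\Pic^0(E)$ by the $K$-isomorphism $[P-Q] \mapsto \cP|_{P \times E} \otimes \cP|_{Q \times E}^{-1}$.

\subsection{Two Reductions}

The following lemma is standard (for part (i) see \cite{AS}).

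\begin{lemma} \label{lemma:basic}
Let $\xi, \xi_1, \xi_2 \in H^1(K,E)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\xi$ has index $n$ then $\vis(\xi) \leq n$.
\item We have $\vis(\xi_1+\xi_2) \leq \vis(\xi_1) + \vis(\xi_2) - 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Riemann--Roch the corresponding curve has a point over an extension $L/K$ of degree at most $n$. By Shapiro's lemma $\xi$ is visible in $\Res_{L/K} E_L$.

(ii) Suppose that $\xi_i$ is visible via $\iota_i \colon E \to A_i$. Let $A$ be the quotient of $A_1 \times A_2$ by the image of $(\iota_1,-\iota_2)$. The two maps $E \to A_i \to A$ are equal and injective, and they kill both $\xi_1$ and $\xi_2$.
\end{proof}

\subsection{The Universal Vector Extension}

Let $E^\natural/K$ be the algebraic group parametrising pairs $(L,\nabla)$, where $L$ is a line bundle of degree $0$ on $C$ and $\nabla$ is a connection on $L$. It is the universal vector extension of $E$ (see \cite{MM}). Fix a nonzero regular differential $\omega$ on $C$, defined over $K$. Then $E^\natural \to E$ is a $\bbG_a$-torsor, where $\lambda \in \bbG_a$ sends $g = (L,\nabla)$ to $g+\lambda = (L,\nabla+\lambda\omega)$.

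The map $E^\natural \to E$ has no section, even over $\bar K$. Indeed a section would be a translate of a homomorphism, and the universal vector extension does not split.

Let $\sigma$ denote inversion on $E^\natural$. By a \emph{fibre coordinate} over an open set $V \subset E$ we mean a regular function $u$ on the inverse image of $V$ such that $u(g+\lambda) = u(g)+\lambda$. These exist when $V$ is affine, and any two of them differ by a function on $V$. Fix a Weierstrass equation $y^2 = x^3+ax+b$ for $E$.

\begin{lemma} \label{lemma:coord}
After rescaling $\omega$, there is a fibre coordinate $k$ over $E \setminus \{O\}$, defined over $K$, such that $k \circ \sigma = -k$ and $k + y/x$ is a fibre coordinate near $O$.
\end{lemma}

\begin{proof}
Choose fibre coordinates $k$ over $E \setminus \{O\}$ and $u$ near $O$. Then $k-u$ is a rational function on $E$. Subtracting a polynomial in $x$ and $y$ from $k$, we may assume that $k-u$ has at most a simple pole at $O$. This remains true when we replace $k$ by the fibre coordinate $(k - k\circ\sigma)/2$.

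If $k-u$ had no pole at $O$ then $k=0$ would define a section of $E^\natural \to E$. Hence $k + cy/x$ is a fibre coordinate near $O$ for some $c \in K^\times$. Now replace $\omega$ by $c\omega$ and $k$ by $k/c$.
\end{proof}

Let $S \to E$ be the $\bbP^1$-bundle obtained from $E^\natural$ by adding a section $\Sigma$ at infinity, and let $\Phi \subset S$ be the fibre over $O$. The involution $\sigma$ extends to $S$. For each integer $n$ put
\[
W_n = H^0(S, \cO_S(n\Sigma + \Phi)).
\]
An element of $W_n$ is a polynomial of degree at most $n$ in any fibre coordinate $u$. The coefficient of $u^n$ does not depend on $u$. It is a function on $E$ with at most a simple pole at $O$ and no other poles, so it is constant. We say that $F \in W_n$ is \emph{monic} if this constant is $1$.

\begin{lemma} \label{lemma:basis}
With $k$ as in Lemma~\ref{lemma:coord}, the functions $f_0, \ldots, f_n$ defined in \eqref{eqn:fj} form a basis of $W_n$. Moreover $f_j \circ \sigma = (-1)^j f_j$.
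\end{lemma}

\begin{proof}
By induction $f_j$ is monic of degree $j$ in $k$. Since $\sigma$ changes the signs of both $k$ and $\partial$, we also have $f_j \circ \sigma = (-1)^jf_j$. We have $W_{-1} = 0$, and $\dim W_j/W_{j-1} \leq 1$ by the discussion above. It therefore suffices to show that $f_j$ has at most a simple pole along $\Phi$.

Let $z$ be the formal parameter at $O$ with $dz = dx/2y$. Let $\zeta = z^{-1} + \cdots$ and $s = z + \cdots$ be the Weierstrass zeta and sigma series, so that $\zeta' = -x$ and $s' = \zeta s$. Then $\zeta + y/x \in K[[z]]$, so $v = k - \zeta$ is a fibre coordinate over $K[[z]]$. The derivation $\partial$ extends $d/dz$ and satisfies $\partial v = 0$. For any $h$ we have $(\partial + v)(sh) = s(\partial + k)h$, and hence
\[
s f_j = (\partial + v)^j s \in K[[z]][v]. \qedhere
\]
\end{proof}

Let $n \geq 1$. For a monic $F \in W_n$ we define the effective divisor $D(F) = \divi(F) + n\Sigma + \Phi$ on $S$.

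\begin{lemma} \label{lemma:finite}
The divisor $D(F)$ contains neither $\Sigma$ nor any fibre of $S \to E$. In particular it is the closure of the curve $F=0$ in $E^\natural \setminus \Phi$, and it is finite of degree $n$ over $E$.
\end{lemma}

\begin{proof}
Since $F$ is monic, the only component in question is $\Phi$. If $D(F)$ contained $\Phi$ then $F$ would be regular on $E^\natural$. It would have $n$ zeros on each fibre, and their average would define a section of $E^\natural \to E$.
\end{proof}

\begin{lemma} \label{lemma:prym}
Let $n$ be odd and let $F \in W_n$ be monic with $F \circ \sigma = -F$. Suppose that $D = D(F)$ is geometrically integral, and let $X$ be its normalisation. Then $(1-\sigma^*)\Jac(X)$ has dimension at most $(n+1)/2$.
\end{lemma}

\begin{proof}
The required dimension is that of the $(-1)$-eigenspace of $\sigma$ on $H^0(X,\Omega^1_X)$. This space embeds equivariantly in $H^0(D,\omega_D)$, where $\omega_D$ is the dualising sheaf. By adjunction there is an equivariant exact sequence
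\[
H^0(S,\omega_S(D)) \to H^0(D,\omega_D) \to H^1(S,\omega_S).
\]
The last term is dual to $H^1(S,\cO_S) \cong H^1(E,\cO_E)$, so it has dimension $1$.

Consider the $2$-form $\Omega = dk \wedge dx/y$. It is unchanged if $k$ is replaced by any other fibre coordinate, so its divisor is $-2\Sigma$. It is fixed by $\sigma$. The elements of $H^0(S,\omega_S(D))$ are therefore the forms $h\Omega/F$ with $h \in W_{n-2}$. By Lemma~\ref{lemma:basis} a basis is given by the forms $f_j\Omega/F$ for $0 \leq j \leq n-2$, and $\sigma$ acts on the $j$th form as $(-1)^{j+1}$. The $(-1)$-eigenspace on $H^0(S,\omega_S(D))$ has dimension $(n-1)/2$, and the claim follows.
\end{proof}

\section{The Spectral Curve of a Divisor} \label{sec:spectral}

Let $Z$ be a reduced effective divisor of degree $n \geq 1$ on $C$, and let $g = (L,\nabla)$ be a geometric point of $E^\natural$. For each $P \in Z$ choose a local parameter $t$ at $P$ such that $\omega = (1+O(t^2))\,dt$, and a local generator $e$ of $L$ such that $\nabla e$ vanishes at $P$. A section $\psi \in H^0(C,L(Z))$ has an expansion
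\begin{equation} \label{eqn:expansion}
\psi = \left(\alpha t^{-1} + \beta + O(t)\right) e .
\end{equation}
The parameter $t$ is unique up to a factor $1+O(t^2)$, and $e$ is unique up to a constant and a factor $1+O(t^2)$. The elements $\alpha e(P)$ and $\beta e(P)$ of the fibre $L_P$ are therefore independent of the choices. Letting $P$ vary, we obtain two linear maps
\[
R_g, B_g \colon H^0(C,L(Z)) \to \bigoplus_{P \in Z} L_P,
\]
where $R_g$ records the residues $\alpha e(P)$ and $B_g$ records the constant terms $\beta e(P)$. Both spaces have dimension $n$, and the kernel of $R_g$ is $H^0(C,L)$. When $L$ is nontrivial we may therefore define
\[
F_Z(g) = \det\left(B_g R_g^{-1}\right).
\]

\begin{remark}
Over $\mathbb{C}$, and up to conventions, $B_gR_g^{-1}$ is the sum of the scalar $k$ and Krichever's Lax matrix \cite{Kri} for particles at the points of $Z$ with zero momenta.
\end{remark}

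\begin{prop} \label{prop:F}
The function $F_Z$ is a monic element of $W_n \otimes \bar K$, and $F_Z \circ \sigma = (-1)^n F_Z$. It depends algebraically on $Z$, and it is defined over $K$ if $Z$ is.
\end{prop}

\begin{proof}
Over $\bar K$ the pullback of $\cP$ to $C \times E^\natural$ carries a universal connection in the direction of $C$. Applying the construction to this family, we see that $R$ and $B$ are maps between two vector bundles of rank $n$ on $E^\natural$. Thus $F_Z = \det B/\det R$ is a rational function which is regular on $E^\natural \setminus \Phi$. The construction applies equally to a family of reduced divisors, and it commutes with the action of $\Gal(\bar K/K)$. This proves the last assertion.

The map $R$ is pulled back from $E$. Let $\mathrm{pr} \colon C \times E \to E$ be the projection. Pushing forward the sequence $0 \to \cP \to \cP(Z) \to \cP(Z)|_{Z \times E} \to 0$ identifies the cokernel of $R$ on $E$ with $R^1\mathrm{pr}_*\cP$. This sheaf is supported at $O$ and has length $1$ (see \cite[Section 13]{Mum}). Hence $\det R$ has a simple zero along $\Phi$, and $F_Z$ has at most a simple pole there.

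If we replace $\nabla$ by $\nabla + \lambda\omega$ then we may replace $e$ by $(1-\lambda t)e$. In \eqref{eqn:expansion} this fixes $\alpha$ and changes $\beta$ to $\beta + \lambda\alpha$. Therefore
\begin{equation} \label{eqn:charpoly}
F_Z(g+\lambda) = \det\left(B_gR_g^{-1} + \lambda\right).
\end{equation}
It follows that $F_Z$ is a monic element of $W_n \otimes \bar K$.

Finally, $\sigma g$ is the line bundle $L^{-1}$ with the dual connection. Let $\psi' \in H^0(C,L^{-1}(Z))$ have coefficients $\alpha', \beta'$ at $P$ with respect to $t$ and $e^{-1}$. The differential $\psi\psi'\omega$ has residue $\alpha\beta' + \beta\alpha'$ at $P$, and has no poles outside $Z$. By the residue theorem
\[
\langle R_g\psi, B_{\sigma g}\psi' \rangle + \langle B_g\psi, R_{\sigma g}\psi' \rangle = 0,
\]
where $\langle\, ,\rangle$ is the natural pairing between $\bigoplus L_P$ and $\bigoplus L_P^{-1}$. Thus $B_{\sigma g}R_{\sigma g}^{-1}$ is the transpose of $-B_gR_g^{-1}$. Taking determinants gives $F_Z \circ \sigma = (-1)^nF_Z$.
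\end{proof}

We call $D_Z = D(F_Z)$ the \emph{spectral curve} of $Z$. When $Z$ is a coset of a finite subgroup it can be computed directly.

\begin{lemma} \label{lemma:coset}
Suppose that $K = \bar K$. Let $\Gamma \subset E$ be a subgroup of order $n$, let $\phi \colon C \to C' = C/\Gamma$ be the quotient map, and let $Z = \phi^*(P')$ for a point $P' \in C'$. Then $D_Z$ is integral. Its normalisation, as a cover of $E$, is the isogeny $\phi^* \colon E' \to E$, where $E' = \Pic^0(C')$.
\end{lemma}

\begin{proof}
Write $\omega = \phi^*\omega'$, and let $F'$ be the function on $E'^\natural$ attached to $\omega'$ and the divisor $P'$ of degree $1$. Pullback of connections gives a $\bbG_a$-equivariant homomorphism $\phi^\natural \colon E'^\natural \to E^\natural$ lying over $\phi^*$. It is \'etale of degree $n$, and its kernel $N$ maps isomorphically onto the kernel of $\phi^*$. The elements of $N$ are the $n$ eigenbundles of $\Gamma$ on $\phi_*(\cO_C,d)$.

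Let $g' = (L',\nabla') \in E'^\natural$ and $g = \phi^\natural(g')$, and suppose that $\phi^*L'$ is nontrivial. The decomposition into eigenspaces of $\Gamma$ is
\[
H^0(C,(\phi^*L')(Z)) = \bigoplus_{\chi \in N} H^0(C',(L'\otimes\chi)(P')),
\]
and each summand has dimension $1$. The expansion \eqref{eqn:expansion} is compatible with pullback by $\phi$. Hence $R_g^{-1}B_g$ acts on the summand indexed by $\chi$ as the scalar $F'(g'+\chi)$, and
\begin{equation} \label{eqn:product}
F_Z(\phi^\natural(g')) = \prod_{\chi \in N} F'(g'+\chi).
\end{equation}

Let $D' = D(F') \cap E'^\natural$. By Lemma~\ref{lemma:finite} the curve $D(F')$ maps isomorphically to $E'$. The curve $D'$ meets every fibre of $E'^\natural \to E'$ other than the fibre over the identity. It misses that fibre, because $E'^\natural \to E'$ has no section. The $n$ translates of $D'$ by elements of $N$ miss different fibres, so they are distinct.

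By \eqref{eqn:product} and Lemma~\ref{lemma:finite} it follows that $D_Z$ is reduced and is the closure of $\phi^\natural(D')$. In particular $D_Z$ is integral. Both $D'$ and $D_Z$ have degree $n$ over $E$, so the map $D' \to D_Z$ is birational.
\end{proof}

For the divisors in Lemma~\ref{lemma:coset} the map from $E$ to the Jacobian of the normalised spectral curve is the dual of $\phi^*$, whose kernel is $\Gamma$. By varying $\Gamma$ we show that for a general divisor there is no kernel.

\begin{prop} \label{prop:general}
Let $H$ be a $K$-rational divisor of degree $n \geq 2$ on $C$. There is a reduced $K$-rational divisor $Z \in |H|$ such that $D_Z$ is geometrically integral, and such that the normalisation $\pi \colon X \to E$ of $D_Z \to E$ induces an injection $\pi^* \colon E \to \Jac(X)$.
\end{prop}

\begin{proof}
We work over $\bar K$. Let $U \subset |H| \cong \bbP^{n-1}$ be the open set of reduced divisors. Each point $\gamma \in E = \Pic^0(E)$ of prime order dividing $n$ determines a connected cyclic \'etale cover $E_\gamma \to E$. Let $U_\gamma \subset U$ be the set of $Z$ for which $D_Z \times_E E_\gamma$ is integral. By Proposition~\ref{prop:F} these curves form an algebraic family of divisors in a linear system on the projective surface $S \times_E E_\gamma$. The family is proper and flat, so $U_\gamma$ is open by \cite[Th\'eor\`eme 12.2.4]{EGA}.

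We claim that $U_\gamma$ is nonempty. Choose a cyclic subgroup $\Gamma \subset E$ of order $n$ which does not contain $\gamma$. Translation by $e \in E$ changes the class of a divisor of degree $n$ by $ne$, so some orbit $Z$ of $\Gamma$ on $C$ belongs to $|H|$. By Lemma~\ref{lemma:coset} the curve $D_Z$ is integral, and the pullback of $\gamma$ to its normalisation is nontrivial. Since $\gamma$ has prime order, the \'etale cover $D_Z \times_E E_\gamma$ of $D_Z$ is integral. This proves the claim.

The intersection of the finitely many sets $U_\gamma$ is a dense open subset of $\bbP^{n-1}$. Since $K$ is infinite it contains a $K$-rational divisor $Z$. The curve $D_Z$ is geometrically integral, because it has a geometrically integral \'etale cover. Each curve $X \times_E E_\gamma$ is connected, so $\pi^*\gamma \neq 0$ for each $\gamma$. But $\pi_*\pi^*$ is multiplication by $n$, so the kernel of $\pi^*$ is contained in $E[n]$. It is therefore trivial.
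\end{proof}

\section{Visibility in the Prym Variety} \label{sec:visible}

Let $Z$ and $\pi \colon X \to E$ be as in Proposition~\ref{prop:general}. The kernel of $B$ along the spectral curve gives a correspondence between $C$ and $X$ which is defined over $K$.

\begin{lemma} \label{lemma:map}
There is a morphism $h \colon C \to \Pic(X)$, defined over $K$, such that $h(P+e) = h(P) + \pi^*(e)$ for all $P \in C(\bar K)$ and $e \in E(\bar K)$.
\end{lemma}

\begin{proof}
Let $g = (L,\nabla)$ be the generic point of $D_Z$, viewed over an algebraic closure of $K(X)$. Since $D_Z$ is reduced and finite over $E$, the polynomial \eqref{eqn:charpoly} has a simple root at $\lambda = 0$. The kernel of $B_g$ is therefore spanned by a single section $\psi$ of $L(Z)$.

Let $Y$ be the divisor of zeros of $\psi$. It is determined by the point $g \in E^\natural(K(X))$ and the $K$-rational data $Z$ and $\omega$. Hence it is Galois invariant, and so is defined over $K(X)$. Let $\mathcal{Y}$ be its closure in $C \times X$ and put
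\[
\cN = \cO_{C \times X}(\mathcal{Y} - Z \times X).
\]
This line bundle is defined over $K$, and so is the morphism $h \colon P \mapsto \cN|_{P \times X}$.

Since $\cO(Y-Z) \cong L$, the morphism $X \to E$ given by $Q \mapsto \cN|_{C \times Q}$ agrees with $\pi$ at the generic point, hence everywhere. Over $\bar K$ the bundles $\cN$ and $(1 \times \pi)^*\cP$ therefore differ by the pullback of a line bundle on $X$. Thus
\[
h(P+e) - h(P) = \pi^*\left(\cP|_{(P+e) \times E} \otimes \cP|_{P \times E}^{-1}\right) = \pi^*(e). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:explicit} and~\ref{thm:main}]
If $n=1$ then $C \cong E$ and Theorem~\ref{thm:main} is clear. Otherwise it follows from Theorem~\ref{thm:explicit}.

Normalise $\omega$ as in Lemma~\ref{lemma:coord} and choose $Z$ as in Proposition~\ref{prop:general}. By Proposition~\ref{prop:F} the function $F_Z \in W_n$ is monic and satisfies $F_Z \circ \sigma = -F_Z$. By Lemma~\ref{lemma:basis} we have
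\[
F_Z = f_n + t_1f_{n-2} + \cdots + t_mf_1
\]
for some $t_i \in K$. Thus $D_Z$ is the closure of the curve \eqref{eqn:curve}, and it is geometrically integral. Part (i) follows from Lemma~\ref{lemma:prym}.

Since $\pi \circ \sigma = -\pi$ we have $\sigma^*\pi^* = -\pi^*$, and hence $(1-\sigma^*)\pi^* = 2\pi^*$. Multiplication by $2$ is surjective on $E$, so the image of $\pi^*$ lies in $A$. The resulting map $\iota \colon E \to A$ is injective by the choice of $Z$. This proves (ii).

Let $h$ be the morphism in Lemma~\ref{lemma:map}. Then $(1-\sigma^*) \circ h$ takes values in $\Jac(X)$, so $h' = (1-\sigma^*)^2 \circ h$ is a $K$-morphism from $C$ to $A$. It satisfies $h'(P+e) = h'(P) + 4\iota(e)$. Fix $P \in C(\bar K)$. The class $\xi$ of $C$ is represented by the cocycle $\xi_\tau = \tau(P) - P$, and
\[
\tau(h'(P)) - h'(P) = 4\iota(\xi_\tau) \qquad \text{for all } \tau \in \Gal(\bar K/K).
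\]
Hence $4\iota_*\xi = 0$. But $n\xi = 0$ and $n$ is odd, so $\iota_*\xi = 0$. This proves (iii).
\end{proof}

\begin{remark}
The last step requires $n$ to be odd. We obtain no new bound for classes whose index is a power of $2$.
\end{remark}

By Cassels' theorem, Corollary~\ref{coro:sha} is a special case of the following.

\begin{coro} \label{coro:upper}
Suppose that $\xi \in H^1(K,E)$ has index $2^c q_1 \cdots q_r$, where $c \geq 0$ and the $q_i$ are powers of distinct odd primes. Then
\[
\vis(\xi) \leq 2^c + \sum_{i=1}^r \frac{q_i-1}{2}.
\]
\end{coro}

\begin{proof}
Write $\xi$ as the sum of its $p$-primary components $\xi_p$. Every field which splits $\xi$ splits $\xi_p$, so the index of $\xi_p$ divides that of $\xi$. It is also a power of $p$. We apply Lemma~\ref{lemma:basic}(i) to $\xi_2$ and Theorem~\ref{thm:main} to the other components, and conclude by Lemma~\ref{lemma:basic}(ii).
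\end{proof}

\section{Curves of Large Visibility Dimension} \label{sec:lower}

When the index is squarefree, Corollary~\ref{coro:upper} gives the upper bound in Theorem~\ref{thm:exact}. It remains to show that this bound is attained.

\subsection{A Local Obstruction}

Let $K_v$ be a finite extension of $\bbQ_\ell$, with inertia group $I$. Let $E/K_v$ be a Tate curve whose parameter $q$ is a uniformiser. The argument below is similar to those used by Lorenzini \cite{Lor} to bound component groups of N\'eron models.

\begin{prop} \label{prop:local}
Suppose that the restriction of $\xi \in H^1(K_v,E)$ to $I$ has order $n$, where $n$ is coprime to $\ell$. Then $\vis(\xi) \geq 1 + \sum_{p \mid n} \lfloor p/2 \rfloor$.
\end{prop}

\begin{proof}
Suppose that $\xi$ is visible via $\iota \colon E \to A$. Let $I_w \subset I$ be the wild inertia group, and let $\tau \in I$ lift a topological generator of $I/I_w$. Fix a prime $p$ dividing $n$ and let $T = (T_pA)^{I_w}$. We claim that some eigenvalue of $\tau$ on $T$ is a root of unity whose order is a positive power of $p$.

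The group $A(K_v^{\mathrm{nr}})$ has a $p$-divisible subgroup of finite index, namely the points of the identity component of the N\'eron model. By the Kummer sequence $H^1(I,A)[p^\infty] = H^1(I,A[p^\infty])$. Since $I_w$ is a pro-$\ell$ group, evaluation of cocycles at $\tau$ gives an isomorphism
\[
H^1(I,A)[p^\infty] \cong \left(T/(\tau-1)T\right) \otimes \bbQ_p/\bbZ_p,
\]
which is functorial in $A$. The group $I_w$ acts trivially on $T_pE$. Since $q$ is a uniformiser, $T_pE$ has a basis $e_1,e_2$ with $\tau e_1 = e_1$ and $\tau e_2 = e_1+e_2$. In particular $H^1(I,E)[p^\infty] = e_2 \otimes \bbQ_p/\bbZ_p$.

By the semistable reduction theorem \cite[Expos\'e IX, Section 3]{SGA} we have $(\tau^N-1)^2 = 0$ on $T$ for some $N \geq 1$. Suppose that the claim is false. Then $T$ is killed by $(\tau-1)^2 M(\tau)$, where $M$ is the product of the squares of the $d$th cyclotomic polynomials, over those divisors $d>1$ of $N$ which are not powers of $p$. Note that $M(1)$ is a $p$-adic unit.

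Since $\iota$ is injective, $T_pE$ is a direct summand of $T$ as a $\bbZ_p$-module. We may therefore choose a linear form $\mu \colon T \to \bbZ_p$ with $\mu(e_1) = 1$. The linear form $\mu \circ (\tau-1)M(\tau)$ vanishes on $(\tau-1)T$ and sends $e_2$ to $M(1)$. It induces a map $H^1(I,A)[p^\infty] \to \bbQ_p/\bbZ_p$ whose composite with $\iota_*$ is injective on $H^1(I,E)[p^\infty]$. But the $p$-primary part of $\xi|_I$ is nonzero and is killed by $\iota_*$. This contradiction proves the claim.

The characteristic polynomial of $\tau$ on $T_pA$ has integer coefficients and is independent of $p \neq \ell$ by \cite[Expos\'e IX, Th\'eor\`eme 4.3]{SGA}. It has $1$ as a root of multiplicity at least $2$, since $A$ contains $E$. By the claim it also has at least $p-1$ roots whose order is a positive power of $p$, for each $p$ dividing $n$. Therefore
\[
2\dim A \geq 2 + \sum_{p \mid n} (p-1).
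\]
Since $\dim A$ is an integer the result follows.
\end{proof}

\begin{lemma} \label{lemma:localclass}
Let $p \neq \ell$ be a prime such that $\mu_p \subset K_v$. Then there is a class in $H^1(K_v,E)$ of index $p$ whose restriction to $I$ has order $p$.
\end{lemma}

\begin{proof}
Let $L/K_v$ be an algebraic extension. By the sequence $0 \to \bbZ \to \bar K_v^\times \to E(\bar K_v) \to 0$ and Hilbert's Theorem 90, we may identify $H^1(L,E)$ with the group of characters $\chi \in H^1(L,\bbQ/\bbZ)$ for which the cyclic algebra $(\chi,q)$ is split. This identification is compatible with restriction.

Let $\chi$ be a character of order $p$ which cuts out $K_v(\sqrt[p]{-q})$. The algebra $(\chi,q)$ is split because the Hilbert symbol $(-q,q)$ is trivial. The corresponding class is split by an extension of degree $p$. Its restriction to $I$ is nonzero because $\chi$ is ramified.
\end{proof}

\subsection{Curves over Number Fields}

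To globalise these classes we must control their index. We do this using the period-index obstruction and one auxiliary prime, in the style of Clark--Sharif \cite{CS}.

Recall from \cite{ON} that $H^1(K,E[p])$ parametrises pairs $(C,[H])$, where $C$ is a torsor under $E$ and $[H]$ is a Galois invariant divisor class of degree $p$ on $C$. The obstruction to representing $[H]$ by a $K$-rational divisor is an element of $\Br(K)$. It is compatible with field extension, and it vanishes if $C$ has a rational point.

\begin{lemma} \label{lemma:global}
Let $K$ be a number field, let $v$ be a place of $K$, and let $p$ be a prime. Let $E/K$ be an elliptic curve whose mod $p$ Galois image contains $\SL_2(\bbF_p)$. Then every class $\xi_v \in H^1(K_v,E)$ of index $p$ is the restriction of a class in $H^1(K,E)$ of index $p$.
\end{lemma}

\begin{proof}
Choose a $K_v$-rational divisor of degree $p$ on the curve corresponding to $\xi_v$. This gives a lift $\theta_v \in H^1(K_v,E[p])$ of $\xi_v$ with trivial obstruction. Let $\mathcal{S}$ be a finite set of places containing $v$, the infinite places, the places above $p$, and the places of bad reduction. Let $V \subset H^1(K,E[p])$ be the finite group of classes unramified outside $\mathcal{S}$. The local Tate pairing with $\theta_v$ defines a linear form $\nu \colon V \to \bbF_p$.

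Let $L = K(E[p])$. We have $H^1(\Gal(L/K),E[p]) = 0$. Indeed $\Gal(L/K)$ has a normal subgroup of order prime to $p$ with no nonzero fixed vectors, namely $\{\pm 1\}$ if $p$ is odd and the subgroup of order $3$ if $p=2$. Thus no nonzero element of $V$ vanishes on $\Gal(\bar K/L)$. The image of the evaluation map
\[
\Gal(\bar K/L) \to \Hom(V,E[p])
\]
is a $\Gal(L/K)$-submodule. Since $E[p]$ is absolutely irreducible, every submodule has the form $\Hom(V/V',E[p])$ for a subspace $V' \subset V$. The evaluation map is therefore surjective.

Fix a nonzero point $Q \in E[p]$. By the Chebotarev density theorem there is a place $w \notin \mathcal{S}$, split completely in $L$, with a Frobenius element satisfying $c(\mathrm{Frob}_w) = \nu(c)Q$ for all $c \in V$. In particular $\nu$ vanishes on the subgroup $V_w \subset V$ of classes which are trivial at $w$.

By Poitou--Tate duality \cite[Theorem I.4.10]{Mil}, the image in $\bigoplus_{u \in \mathcal{S}} H^1(K_u,E[p])$ of the classes unramified outside $\mathcal{S} \cup \{w\}$ is the annihilator of the image of $V_w$. Hence there is a class $\theta \in H^1(K,E[p])$, unramified outside $\mathcal{S} \cup \{w\}$, which restricts to $\theta_v$ at $v$ and to $0$ at the other places in $\mathcal{S}$.

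Let $(C,[H])$ be the pair corresponding to $\theta$. The curve $C$ has local points at the places in $\mathcal{S} \setminus \{v\}$. It also has local points at the places outside $\mathcal{S} \cup \{w\}$, where the unramified classes form the image of the Kummer map. The obstruction of $\theta$ therefore vanishes at every place other than $v$ and $w$, and it vanishes at $v$ by the choice of $\theta_v$. An element of $\Br(K)$ which is trivial at all but one place is zero. Thus $C$ has a $K$-rational divisor of degree $p$. Its class restricts to $\xi_v \neq 0$, so its index is $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The upper bound follows from Corollary~\ref{coro:upper}.

For the lower bound choose a finite place $v$ of $K$, not dividing $n$, such that $\mu_n \subset K_v$. Consider the elliptic curve
\[
E : y^2 + xy = x^3 - \frac{36}{j-1728}x - \frac{1}{j-1728}
\]
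with $j$-invariant $j$. Over $K(j)$ its mod $p$ Galois image contains $\SL_2(\bbF_p)$ for every $p$. Hilbert subsets of $K$ are dense in $K_v$ (see \cite[Chapter 9]{Lan}). We may therefore specialise $j$ to an element of $K$ with valuation $-1$ at $v$, in such a way that the image still contains $\SL_2(\bbF_p)$ for each $p$ dividing $n$. The reduction of $E$ at $v$ is then $y^2+xy = x^3$, so $E/K_v$ is a Tate curve whose parameter is a uniformiser.

By Lemmas~\ref{lemma:localclass} and~\ref{lemma:global}, for each $p$ dividing $n$ there is a class $\xi_p \in H^1(K,E)$ of index $p$ whose restriction to the inertia group at $v$ has order $p$. Let $\xi = \sum_{p \mid n} \xi_p$, which has order $n$. Each $\xi_p$ is split by an extension of degree $p$, and the compositum of these extensions has degree $n$. Hence $\xi$ has index $n$.

If $\xi$ is visible in $A$ then its restriction to $K_v$ is visible in $A_{K_v}$. By Proposition~\ref{prop:local} we have $\dim A \geq 1 + \sum_{p \mid n} \lfloor p/2 \rfloor$, which completes the proof.
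\end{proof}

\end{document}
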